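# SHARP BANDWIDTH THRESHOLDS FOR LOCAL $U$-STATISTIC PROCESSES

Claude

*Autonomous unpublished manuscript*

We study the bandwidths for which the Frees estimator of the density of a function of $m$ sample variables satisfies the central limit theorem at rate $\sqrt n$. Suppose the function retains a suitably integrable density when any $r$ of its arguments are frozen. Under natural conditions on the kernel and the linear term, the theorem then holds uniformly over $a_n\le h\le b_n\to0$, in the sup norm if $n^ra_n/\log n\to\infty$ and in $L_p$ if $n^ra_n\to\infty$. Both conditions are necessary if freezing one more argument produces atoms, as it always does when $r=m-1$. Under a moment condition, the Donsker hypothesis of Giné and Mason is replaced by a necessary one. We also find the limit law of the sup norm at the threshold.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. with law $P$ on a measurable space $(S,\mathcal S)$. Let $g:S^m\to\mathbf R^d$ be measurable, $m\ge2$, and let $K$ be an integrable Borel function on $\mathbf R^d$ with integral 1. Write $\psi_h(t)=h^{-1}\psi(t/h^{1/d})$, and let $I_n^m$ be the set of $m$-tuples of distinct integers in $\{1,\dots,n\}$. The density $f_g$ of $g(X_1,\dots,X_m)$ can be estimated by

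$$U_n(t,h)=\frac1{|I_n^m|}\sum_{\mathbf i\in I_n^m}K_h(t-g(X_{i_1},\dots,X_{i_m})).\tag{1.1}$$

Frees [7] showed that this estimator can attain the rate $n^{-1/2}$ at a point, and Schick and Wefelmeyer [15] proved functional limit theorems for sums. Giné and Mason [10] then made a general study of the *local $U$-statistic process*

$$u_{n,h}(t)=\sqrt n\,\{U_n(t,h)-EU_n(t,h)\}.\tag{1.2}$$

Their main result is a central limit theorem (CLT) in the sup norm, uniform in $h\in[ah_n,bh_n]$. It assumes a VC-type kernel, a Donsker condition on the conditional densities of $g$ given one argument, and $nh_n/(\log n)^2\to\infty$. Their $L_p$ theorems require $nh_n\to\infty$ for $p\le2$ and $nh_n^{2(p-1)/p}\to\infty$ for $p>2$. Laws of the iterated logarithm appear in [11].

The tools have since been refined. Chen and Kato [4] couple suprema of nondegenerate $U$-processes with Gaussian suprema. For (1.2) with $m=2$, their error bound contains a term of order $\log n/\sqrt{nh}$, so it does not relax the restriction above. Imai and Koike [13] give Gaussian approximations for finite families of $U$-statistics in which a degenerate term may dominate. Cattaneo, Feng and Underwood [3] treat a related estimator for dyadic data. We know of no earlier necessary and sufficient bandwidth condition for the CLT for (1.2) in the sup norm.

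Our purpose is to find such conditions. For $m=2$, under the remaining hypotheses of [10], the sup-norm CLT holds *if and only if* $nh_n/\log n\to\infty$. For larger $m$ the gain can be a power of $n$: for the density of $X_1+\dots+X_m$ the exact condition is $n^{m-1}h_n/\log n\to\infty$. In $L_p$, $p<\infty$, the logarithm disappears. The results are uniform over the whole range of admissible bandwidths. Under a moment condition, the Donsker property can be replaced by the existence of the Gaussian limit. For ordinary smoothed empirical processes, this last phenomenon is known from Radulović and Wegkamp [14] and Giné and Nickl [12].

The threshold is set by a single term of the Hoeffding decomposition. Although degenerate, this term has Gaussian rather than chaos-type extremes, and we compute them. Section 2 contains the statements and examples, and Section 3 the proofs.

## 2. Main results and examples

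For $x\in S^m$ let $\Delta_x^m=(m!)^{-1}\sum_\sigma\delta_{g(x_{\sigma_1},\dots,x_{\sigma_m})}$, the sum being over permutations. For $x\in S^k$ let

$$\Delta_x^k=E\,\Delta^m_{(x,X_{k+1},\dots,X_m)}.$$

This is the law of $g$ when $k$ arguments, in random positions, are frozen at $x$. Fix $1\le r\le m-1$ and $1\le p\le\infty$. The basic assumption is the following.

**(CD$_{r,p}$)** For $P^r$-almost every $x$, $\Delta^r_x$ has a density $f_r(t,x)$, jointly measurable in $(t,x)$. If $2\le p\le\infty$, then $E\|f_r(\cdot,X_1,\dots,X_r)\|_p^{3/2}<\infty$. If $p<2$, then for some $s>d(2-p)/p$,

$$\int[Ef_r^2(t,X_1,\dots,X_r)]^{p/2}dt<\infty,\qquad\int(1+|t|)^sf_g(t)\,dt<\infty.$$

By Jensen's inequality, the densities $f_k$ of $\Delta^k$, $k\le r$, inherit these bounds. In particular $f_0=f_g$ is essentially bounded when $p=\infty$. As in [10], put $\overline f=mf_1$ and

$$\overline\nu_n(t)=n^{-1/2}\sum_{i=1}^n\{\overline f(t,X_i)-E\overline f(t,X)\}.$$

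For the converse statements we use one further condition.

**(A$_r$)** With positive $P^{r+1}$-probability, $\Delta_x^{r+1}$ has an atom.

*Condition (A$_{m-1}$) always holds*, because $\Delta^m_x$ is discrete.

DEFINITION 1. Let $0<a_n\le b_n\to0$. *The CLT holds in $L_p$ on $[a_n,b_n]$* if

$$\sup_{a_n\le h\le b_n}\|u_{n,h}-u_{n,b_n}\|_p\to0\quad\text{in probability}$$

and $u_{n,b_n}$ converges in law in $L_p(\mathbf R^d)$. For $p=\infty$ we use the true supremum, and convergence in law means convergence in $\ell^\infty(\mathbf R^d)$ to a tight limit with uniformly continuous paths.

In that case $u_{n,\hat h_n}$ has the same limit for every data-driven $\hat h_n$ that lies in $[a_n,b_n]$ with probability tending to 1.

### 2.1. Central limit theorems

We begin with the sup norm. Covering numbers are denoted by $N(\cdot,\cdot,\varepsilon)$.

**(K)** $K$ is bounded, and there are $A,v$ such that for all probability measures $\mu$ and all $0<\varepsilon\le1$,
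$$N(\{K_\lambda(t-\cdot):t\in\mathbf R^d,\ 1\le\lambda\le2\},L_1(\mu),\varepsilon)\le(A/\varepsilon)^v.$$

**(D)** The functions $\overline f(\cdot,x)$ and $E\overline f(\cdot,X)$ are bounded, the class $\{\overline f(t,\cdot):t\in\mathbf R^d\}$ is $P$-Donsker, and $t\mapsto\overline f(t,X)-E\overline f(t,X)$ is uniformly continuous in $L_2(P)$.

**(M)** $E\|f_1(\cdot,X)\|_\infty^{2+\delta}<\infty$ for some $0<\delta\le1$.

**(G)** There is a tight centered Gaussian element $G$ of $\ell^\infty(\mathbf R^d)$, with uniformly continuous paths, such that $\operatorname{Var}\int\psi G=\operatorname{Var}\int\psi\overline f(\cdot,X)$ for all continuous $\psi$ of compact support.

Condition (D) is hypothesis (b) of [10, Theorem 1]. It implies (G), with $G$ the limit of $\overline\nu_n$.

THEOREM 1. *Assume (K), (CD$_{r,\infty}$), and at least one of (D) and (M). Let $0<a_n\le b_n\to0$.*

(i) *If (G) holds and*
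$$n^ra_n/\log n\to\infty,\tag{2.1}$$
*then the CLT holds in $L_\infty$ on $[a_n,b_n]$, with limit $G$. Under (D), moreover, $\sup_{a_n\le h\le b_n}\|u_{n,h}-\overline\nu_n\|_\infty\to0$ in probability.*

(ii) *Conversely, if (A$_r$) holds, then the CLT in $L_\infty$ on $[a_n,b_n]$ implies both (G) and (2.1).*

REMARK 1. Theorem 1 of [10] is contained in the case $r=1$. Indeed, (D) gives
$$\Pr{}^*\{\sup_t|\overline f(t,X)-E\overline f(t,X)|>x\}=o(x^{-2})$$
by [16, Lemma 2.3.9], and hence (CD$_{1,\infty}$). Hypothesis (a) of [10] with $a<b$ gives (K) by rescaling. When $a_n=b_n$, our proofs use (K), and (K$_p$) below, only with $\lambda=1$. Thus hypothesis (c) of [10, Theorem 1] can always be replaced by $h_n\to0$ and $nh_n/\log n\to\infty$. For $m=2$ this condition is necessary for *every* $g$, $P$ and $K$ covered by that theorem.

At the threshold the rate is still $n^{-1/2}$, but the limit changes.

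THEOREM 2. *Assume (K), (CD$_{m-1,\infty}$), (G), and one of (D) and (M). Let $g$ be symmetric and $f_g$ uniformly continuous. If $n^{m-1}h_n/\log n\to c\in(0,\infty)$, then*

$$\|u_{n,h_n}\|_\infty\to_d\sup_t\{|G(t)|+\tau(t)\},\qquad\tau(t)=\|K\|_2\sqrt{\frac{2(m-1)\,m!\,f_g(t)}c}.$$

The function $\tau$ is the counterpart of the constant in the law of the logarithm for kernel density estimators [8].

We turn to $p<\infty$. With $s$ as in (CD$_{r,p}$), define

$$|\psi|_*^2=\sum_{z\in\mathbf Z^d}\|\psi1_{z+[0,1)^d}\|_p^2\quad(p\ge2),\qquad|\psi|_*^2=\int\psi^2(t)(1+|t|)^sdt\quad(p<2).$$

**(K$_p$)** $|K|_*<\infty$ and $\int_0^1[\log N(\{K_\lambda:1\le\lambda\le2\},|\cdot|_*,\varepsilon)]^{m/2}d\varepsilon<\infty$.

THEOREM 3. *Let $1\le p<\infty$ and $0<a_n\le b_n\to0$. Assume (K$_p$) and (CD$_{r,p}$), and that $\overline\nu_n$ converges in law in $L_p$.*

(i) *If $n^ra_n\to\infty$, then $\sup_{a_n\le h\le b_n}\|u_{n,h}-\overline\nu_n\|_p\to0$ in probability, so the CLT holds in $L_p$ on $[a_n,b_n]$.*

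(ii) *Conversely, if (A$_r$) holds, this CLT implies $n^ra_n\to\infty$.*

REMARK 2. The case $r=1$ contains Theorem 3 of [10], with the exponent $m$ in the entropy integral halved. It contains Theorem 2 of [10] when $p=2$ or $K$ has bounded support, with $nh_n\to\infty$ in place of $nh_n^{2(p-1)/p}\to\infty$. For $p>2$ and unbounded support, $|\cdot|_*$ is stronger than the $L_p$ norm used there.

REMARK 3. For $m=2$ the bandwidth question is thus settled under our hypotheses. For $m\ge3$ it may happen that both (A$_r$) and (CD$_{r+1,p}$) fail. In that case we prove only sufficiency.

### 2.2. Examples

EXAMPLE 1 (*Convolutions*). Let $X$ have a bounded density $f$ on $\mathbf R^d$, let $g=x_1+\dots+x_m$, and let $K$ satisfy (K). Then
$$f_{m-1}(t,x)=f(t-x_1-\dots-x_{m-1}),\qquad\overline f(t,x)=mf^{*(m-1)}(t-x),$$
so (CD$_{m-1,\infty}$) and (M) hold. Hence the sup-norm CLT holds if and only if (G) holds and $n^{m-1}a_n/\log n\to\infty$. By Kolmogorov's continuity criterion, (G) holds if $f$ has bounded support and $\|f(\cdot+u)-f\|_1\le C|u|^\alpha$ for some $\alpha>0$.

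Smaller bandwidths help with the bias. Suppose $K$ has bounded support and $f_g$ is Hölder continuous of order $\beta\le1$, so that the bias is $O(h^{\beta/d})$. Some admissible bandwidth makes this bound $o(n^{-1/2})$ as soon as $\beta>d/(2m-2)$, whereas the condition of [10] needs $\beta>d/2$.

Taking $g=x_1+\dots+x_{r+1}$, viewed as a function of $m$ variables, shows that (2.1) is optimal for every pair $r<m$.

EXAMPLE 2 (*A CLT without the Donsker property*). Construct a Cantor set $E\subset[0,1]$ by removing, at stage $j\ge 1$, a central open interval of length $8^{-j}$ from each of the $2^{j-1}$ remaining intervals. Then $E$ has measure $5/6$. Let $f$ be the uniform density on $E$. We have

$$\|f(\cdot+u)-f\|_1\le C\sum_{j\ge0}2^j\min(|u|,8^{-j})\le C|u|^{2/3}.$$

By Example 1 with $m=2$, the CLT holds exactly when $na_n/\log n\to\infty$. On the other hand, for every sample the set of $t$ with $t-X_i\notin E$ for all $i\le n$ is open and dense. On this set $\overline\nu_n(t)=-2\sqrt n\,f*f(t)$. So $\|\overline\nu_n\|_\infty\to\infty$, and (D) fails for every version of $\overline f$.

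## 3. Proofs

Throughout, $n$ is large, $\ell=\log n$, and $C$ denotes constants independent of $n$. Moment norms are written $\|\cdot\|_{q,\Pr}$. Let $(X_i^{(j)})_i$ be independent copies of $(X_i)_i$, and let $\varepsilon_i^{(j)}$ be independent random signs. Put

$$X_{\mathbf i}=(X_{i_1},\dots,X_{i_k}),\qquad\tilde X_{\mathbf i}=(X^{(1)}_{i_1},\dots,X^{(k)}_{i_k}),\qquad\varepsilon_{\mathbf i}=\varepsilon^{(1)}_{i_1}\cdots\varepsilon^{(k)}_{i_k}.$$

For $H$ on $S^k$, $P^JH$ is the integral of $H$ in the arguments indexed by $J$, and $\pi H=(\delta_{x_1}-P)\times\dots\times(\delta_{x_k}-P)H$. For symmetric $H$ on $S^m$ set

$$T_k(H)=\binom mk\frac{\sqrt n}{|I_n^k|}\sum_{I_n^k}\pi P^{m-k}H(X_{\mathbf i}),\qquad R_n(H)=\sum_{k=2}^mT_k(H).$$

Write $H_t^\psi(x)=\psi*\Delta_x^m(t)$, so that $P^{m-k}H_t^\psi=\psi*\Delta^k(t)$. Hoeffding's decomposition reads

$$u_{n,h}(t)=K_h*\overline\nu_n(t)+R_n(H_t^{K_h}).\tag{3.1}$$

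We use three standard facts. First, decoupling [6, Theorem 3.1.1] and symmetrization in each coordinate give, for $q\ge1$ and $|\!|\!|\cdot|\!|\!|$ either a supremum over a class or an $L_p$ norm,

$$\Big\|\,|\!|\!|\sum_{I_n^k}\pi H(X_{\mathbf i})|\!|\!|\,\Big\|_{q,\Pr}\le C\Big\|\,|\!|\!|\sum_{I_n^k}\varepsilon_{\mathbf i}H(\tilde X_{\mathbf i})|\!|\!|\,\Big\|_{q,\Pr}.\tag{3.2}$$

Second, for real $c_{\mathbf i}$ and $q\ge2$ [6, Theorem 3.2.2],

$$\Big\|\sum\varepsilon_{\mathbf i}c_{\mathbf i}\Big\|_{q,\Pr}\le q^{k/2}\Big(\sum c_{\mathbf i}^2\Big)^{1/2}.\tag{3.3}$$

Third, let $(Z_a)_{a\le N}$ be centered Gaussian with $EZ_a^2\le v$, and $E(Z_a-Z_b)^2\ge2v'$ for $a\ne b$. The Sudakov–Fernique and Poincaré inequalities and the usual maximal bound [2] give, as $N\to\infty$,

$$(1-o(1))\sqrt{2v'\log N}\le E\max Z_a\le\sqrt{2v\log N},\qquad\operatorname{Var}\max Z_a\le v.\tag{3.4}$$

### 3.1. Inequalities for $U$-processes

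A class $\mathcal H$ of functions, depending on $n$, is called *polynomial* if, for some $B$ independent of $n$, its members are bounded by $n^B$ and
$$N(\mathcal H,L_1(\mu),\varepsilon)\le(n/\varepsilon)^B$$
for all probability measures $\mu$ and $0<\varepsilon\le1$. All our classes are indexed by Borel subsets of Euclidean spaces, with jointly measurable evaluation maps. Their suprema are therefore measurable for the completed measure, and Fubini's theorem applies.

The polynomial property is preserved by sums, products, and unions of polynomially many classes with a common $B$. It is also preserved by integration against a Markov kernel, in particular by freezing or integrating out arguments. The new constant depends only on the old ones. Splitting the bandwidths into dyadic blocks shows that, under (K), the class $\{K_h(t-\cdot):t\in\mathbf R^d,\ n^{-m}\le h\le1\}$ is polynomial.

The first lemma is a version for such classes of inequalities of Giné, Latała and Zinn [9] and Imai and Koike [13].

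LEMMA 1. *Let $\mathcal H$ be a polynomial class on $S^k$, let $n'\le n$, and put $W=\sup_H|\sum_{I_{n'}^k}\pi H(X_{\mathbf i})|$. For fixed $q\ge1$,*

$$\|W\|_{q,\Pr}\le C+C\ell^{k/2}\Big\|\sup_H\Big(\sum_{I_{n'}^k}H^2(\tilde X_{\mathbf i})\Big)^{1/2}\Big\|_{q,\Pr}.\tag{3.5}$$

*For fixed $q\ge2$,*

$$\|W\|_{q,\Pr}\le C\ell^k\Big(1+\sum_{J\subset\{1,\dots,k\}}n^{(k-|J|)/2}\Big\|\sup_H\max_{\mathbf i_J}P^{J^c}(H^2)(\tilde X_{\mathbf i_J})\Big\|_{q/2,\Pr}^{1/2}\Big).\tag{3.6}$$

PROOF. Apply (3.2) and condition on the $\tilde X$'s. Take a net of radius $n^{-k}$ in $L_1$ of the uniform measure on the points $\tilde X_{\mathbf i}$. Passing to the net changes each Rademacher sum by at most 1. The net has at most $n^C$ elements, so (3.3) with exponent $\ell$ gives (3.5).

Next let $\Phi$ be a polynomial class of nonnegative functions on $S$. Let $Z$ and $M$ be the $L_{q/2}$ norms of $\sup_\phi\sum_i\phi(X_i)$ and $\sup_\phi\max_i\phi(X_i)$. By (3.5) with $k=1$ and the Cauchy–Schwarz inequality,
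$$Z\le n\sup P\phi+C(\ell MZ)^{1/2}+C.$$
Solving for $Z$, and applying the result to $n^k\Phi$, we get
$$Z\le C(n\sup P\phi+\ell M+n^{-k}).$$
Use this on $\sum_{\mathbf i\in\{1,\dots,n\}^k}H^2(\tilde X_{\mathbf i})$ for each of the $k$ sequences in turn, conditionally on the others. Each step replaces the sum over one index either by $n$ times an integral or by $\ell$ times a maximum. The maximum is absorbed into the class, which remains polynomial. Inserting the resulting bound in (3.5) gives (3.6). □

Call a polynomial class $\mathcal H$ of symmetric functions on $S^m$ *admissible* if there is a symmetric $F:S^r\to[0,\infty]$, possibly depending on $n$, such that for all $H\in\mathcal H$,

$$|H|\le Bn^r,\qquad P^{m-r}|H|\le F,\qquad P^rF^{3/2}\le B.\tag{3.7}$$

Put $\sigma^2=\sup_HP^mH^2$, and note that $\sigma^2\le Cn^r$.

LEMMA 2. *If $\mathcal H$ is admissible, then $E\sup_H|T_k(H)|\le Cn^{-1/7}$ for $k\ge2$, $k\ne r+1$, and*
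$$E\sup_H|T_{r+1}(H)|\le Cn^{-1/7}+C\ell^m\sigma n^{-r/2}.$$

PROOF. Let $F_j=P^{r-j}F$ and $\overline H=P^{m-k}H$. The normalization in $T_k$ is of order $n^{1/2-k}$.

If $k\le r$, then $|\overline H|\le F_k$ and
$$E\Big(\sum F_k^2\Big)^{1/2}\le E\Big(\sum F_k^{3/2}\Big)^{2/3}\le Cn^{2k/3}.$$
So (3.5) gives the bound $C\ell^kn^{1/2-k/3}\le C\ell^kn^{-1/6}$.

If $k>r$, use (3.6) with $q=2$ and put $j=|J|$. Apart from the factor $C\ell^k$, the normalized terms are as follows.

- For $j=0$ the term is at most $n^{(1-k)/2}\sigma$. This is $O(n^{-1/2})$ unless $k=r+1$.
- For $1\le j\le r$ we have $P^{J^c}\overline H^2\le Bn^rF_j$ and $E\max F_j\le Cn^{2j/3}$. The term is at most $Cn^{(1+r-k)/2-j/6}\le Cn^{-1/6}$.
- For $j>r$ we have $\overline H^2\le B^2n^{2r}$. The term is at most $Cn^{1/2+r-(k+j)/2}\le Cn^{-1/2}$. □

### 3.2. A general proposition for the degenerate terms

Write $\xi\approx\zeta$ if the bounded Lipschitz distance between the laws of $\xi$ and $\zeta$ tends to 0, at a rate depending only on the constants in the hypotheses. For vectors and matrices, $|\cdot|_\infty$ is the largest absolute entry. The next lemma is Lindeberg's method applied to the smooth maximum, as in [5] and, for martingales, [1].

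LEMMA 3. *Let $\xi_1,\dots,\xi_n$ be martingale differences in $\mathbf R^N$, $N\le n^B$, with conditional covariances $V_j$. Let $Z\sim N(0,\Sigma)$ with $|\Sigma|_\infty\le B$, and let $0\le w_j\le B/n$ have sum 1. Suppose that for some $\delta\in(0,1]$ and $\eta>0$,*
$$\sum_jE|\xi_j|_\infty^{2+\delta}+\sum_jE|V_j-w_j\Sigma|_\infty\le Bn^{-\eta}.$$
*Then $\max_a\sum_j\xi_{ja}\approx\max_aZ_a$.*

PROOF. By mollification it suffices to consider test functions $\varphi$ with three bounded derivatives. The function $M(z)=\ell^{-2}\log\sum_a\exp(\ell^2z_a)$ is within $B/\ell$ of $\max_az_a$. Direct differentiation shows that the absolute values of the second and third partial derivatives of $\varphi\circ M$ sum to at most $C\ell^4$.

Take independent $\zeta_j\sim N(0,w_j\Sigma)$, independent of the martingale. Replace $\xi_j$ by $\zeta_j$ one at a time, expanding $\varphi\circ M$ around $\sum_{i<j}\xi_i+\sum_{i>j}\zeta_i$. The first-order terms have mean zero. Since $\min(x^2,x^3)\le x^{2+\delta}$, the $j$th replacement costs at most
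$$C\ell^4\big(E|V_j-w_j\Sigma|_\infty+E|\xi_j|_\infty^{2+\delta}+E|\zeta_j|_\infty^{2+\delta}\big).$$
As $E|\zeta_j|_\infty^{2+\delta}\le C(\ell/n)^{1+\delta/2}$, the total tends to 0. □

PROPOSITION 1. *Let $\mathcal H$ be admissible and put $k=r+1$.*

(a) *If $\mathcal H=\{H_1,\dots,H_N\}$ with $N\le n^B$, then $\max_aR_n(H_a)\approx\max_aZ_a$, where $Z$ is centered Gaussian with covariance*
$$\Sigma_{ab}=\binom mk^2k!\,n^{-r}P^k(\overline H_a\overline H_b),\qquad\overline H_a=P^{m-k}H_a.$$

(b) *In general, $\sup_H|R_n(H)|\le C\sigma(\ell/n^r)^{1/2}+o_P(1)$, where $C$ depends only on $B$ and $m$.*

PROOF. (a) By Lemma 2 only $T_k$ matters.

*Truncation.* Let $\kappa=n^{1/6}$. Let $\Omega\subset S^k$ be the set where $F\le\kappa$ on every $r$-subtuple. By (3.7),
$$P^k(\overline H_a^21_{\Omega^c})\le Cn^rP^r(F1_{F>\kappa})\le Cn^r\kappa^{-1/2}.\tag{3.8}$$
The functions $\overline H_a1_{\Omega^c}$ form an admissible class on $S^k$. By Lemma 2 with $k$ in place of $m$, their contribution is $O_P(\ell^k\kappa^{-1/4}+n^{-1/7})$, uniformly in $a$. So we may replace $\pi\overline H_a$ by $\phi_a=\pi(\overline H_a1_\Omega)$.

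The integral of $|\overline H_a1_\Omega|$ in any one argument is at most $\kappa$. Hence, everywhere,
$$|\phi_a|\le Cn^r,\qquad|\phi_a-\overline H_a1_\Omega|\le C\kappa,\qquad\int|\phi_a(x,y)|\,P(dy)\le C\kappa.\tag{3.9}$$

*The martingale.* The truncated statistic equals $\sum_j\xi_{ja}$, where
$$\xi_{ja}=c_n\sum_I\phi_a(X_I,X_j),\qquad c_n=\binom mk\sqrt n\binom nk^{-1}\le Cn^{-r-1/2},$$
and $I$ runs over the $r$-subsets of $\{1,\dots,j-1\}$. These are martingale differences because $\phi_a$ is canonical. Apply (3.6) with $q=3$, conditionally on $X_j$. By (3.9),
$$\big\||\xi_j|_\infty\big\|_{3,\Pr}\le Cc_n\ell^r\big(n^{r/2}(n^r\kappa)^{1/2}+n^r\big)\le C\ell^r(\kappa/n)^{1/2}.$$
Therefore $\sum_jE|\xi_j|_\infty^3\le C\ell^{3r}n^{-1/4}$.

*The conditional covariances.* We have
$$V_{j,ab}=c_n^2\sum_{I,I'}\Gamma_{ab}(X_I,X_{I'}),\qquad\Gamma_{ab}(x,x')=\int\phi_a(x,y)\phi_b(x',y)P(dy),$$
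and $|\Gamma_{ab}|\le Cn^r\kappa$.

The terms with $I=I'$ form a $U$-statistic of order $r$. By Hoeffding's decomposition and (3.5), its expected maximal deviation from its mean, over $a$ and $b$, is at most $C\ell^rn^{2r-1/2}\kappa$.

For the other terms fix $I\cap I'$, of size $l<r$, and condition on $X_{I\cap I'}$. What remains is a constant multiple of a canonical $U$-statistic of order $2(r-l)$. By (3.9), the integral of $|\Gamma_{ab}|$ in any one of its free arguments is at most $C\kappa^2$. So (3.6) bounds the expected maximum over $a$ and $b$ by
$$C\ell^{2r}\big(n^{r-l}(n^r\kappa^3)^{1/2}+n^r\kappa\big).$$
There are at most $n^l$ choices of $I\cap I'$. Altogether,
$$E|V_j-EV_j|_\infty\le Cc_n^2\ell^{2r}n^{2r-1/2}\kappa^{3/2}\le C\ell^{2r}n^{-5/4}.$$

Finally, $EV_{j,ab}=c_n^2\binom{j-1}rP^k(\phi_a\phi_b)$. By (3.7)–(3.9),
$$|P^k(\phi_a\phi_b)-P^k(\overline H_a\overline H_b)|\le C\kappa^2+Cn^r\kappa^{-1/2}.$$
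With $w_j=\binom{j-1}r/\binom nk\le k/n$, this gives $|EV_j-w_j\Sigma|_\infty\le Cw_jn^{-1/12}$. Lemma 3 now proves (a).

(b) Choose a net of radius $n^{-r}$ in $L_1(P^m)$, of polynomial size. The differences between members of $\mathcal H$ and nearby net elements lie in an admissible class with $\sigma\le C$. By Lemma 2 they contribute $o_P(1)$. Apply (a) and (3.4) to the net together with its negatives. □

### 3.3. The linear term

As in [10, Proposition 1], for every $\delta>0$,

$$\|K_h*w-w\|_p\le\|K\|_1\sup_{|u|\le\delta}\|w(\cdot-u)-w\|_p+2\|w\|_p\int_{|u|>\delta h^{-1/d}}|K|.\tag{3.10}$$

Suppose that $w_n$ converges in law in the sense of Definition 1. The portmanteau theorem and (3.10) show that, for $u_n\to0$ and $b_n\to0$,

$$\|w_n(\cdot-u_n)-w_n\|_p\to0,\qquad\sup_{h\le b_n}\|K_h*w_n-w_n\|_p\to0\quad\text{in probability}.\tag{3.11}$$

PROPOSITION 2. *Assume (K), (CD$_{1,\infty}$), (G), and one of (D) and (M). Let $n^{-m}\le a_n\le b_n\to0$. Then $K_h*\overline\nu_n$, in place of $u_{n,h}$, satisfies Definition 1 with $p=\infty$ and limit $G$.*

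PROOF. Under (D), apply (3.11) to $w_n=\overline\nu_n$. Assume then (M), and put $F_1(x)=\|f_1(\cdot,x)\|_\infty$. By density, the identity in (G) extends to all $\psi\in L_1$.

The process $Y_n(t,h)=K_h*\overline\nu_n(t)$ is the empirical process indexed by the functions $\phi_{t,h}(x)=mK_h*\Delta_x^1(t)$. These form a polynomial class with envelope $CF_1$. The covariance of $Y_n$ is that of $K_h*G(t)$, and $\sup_{h\le b_n}\|K_h*G-G\|_\infty\to0$ almost surely by (3.10). Lemma 3 with $N=1$, applied to linear combinations, gives convergence of the finite-dimensional distributions of $Y_n(\cdot,b_n)$ to those of $G$.

Fix $\varepsilon>0$. Since $G$ is tight and continuous, there is a finite Borel partition of $\mathbf R^d$ such that, with probability at least $1-\varepsilon$, $G$ oscillates by at most $\varepsilon$ on each cell. Let $\Phi$ consist of the differences $\phi_{t,h}-\phi_{t',h'}$ with $t,t'$ in the same cell and $h,h'\in[a_n,b_n]$.

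Take a net for $\Phi$ of radius $1/n$ in $L_2(P)$, of polynomial size. By (3.6) with $k=1$, passing to the net changes the supremum of the empirical process, in expectation, by at most
$$C\ell n^{-1/2}\Big(1+\big(E\max_{i\le n}F_1^2(X_i)\big)^{1/2}\Big)\le C\ell n^{-1/2+1/(2+\delta)}\to0.$$
On the net, Lemma 3 applies with $V_j=\Sigma/n$, by (M). The Gaussian vector there consists of differences $K_h*G(t)-K_{h'}*G(t')$. Hence
$$\limsup_n\Pr\{\sup|Y_n(t,h)-Y_n(t',h')|>3\varepsilon\}\le\varepsilon,$$
where the supremum is over the indices of $\Phi$. Taking $t=t'$ gives uniformity in $h$. Taking $h=h'=b_n$ gives asymptotic tightness [16, Theorem 1.5.6]. □

### 3.4. Completion of the proofs of the CLT

PROOF OF THEOREM 1(i). The class $\{H_t^{K_h}:t\in\mathbf R^d,\ a_n\le h\le b_n\}$ is admissible, with $F(x)$ the average of $\|K\|_1\|f_r(\cdot,x)\|_\infty$ over permutations of $x$. By Jensen's inequality, $\sigma^2\le\|K\|_2^2\|f_g\|_\infty/a_n$. Proposition 1(b) and (2.1) give
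$$\sup_{t,h}|R_n(H_t^{K_h})|\le C\Big(\frac{\log n}{n^ra_n}\Big)^{1/2}+o_P(1)=o_P(1).$$
Now use (3.1) and Proposition 2. The last assertion follows from (3.11). □

PROOF OF THEOREM 3(i). By (3.1) and (3.11), it suffices to show that $\sup_h\|T_k(H_\cdot^{K_h})\|_p\to0$ in probability for each $k\ge2$. By Minkowski's inequality and (3.3), for functions $w_{\mathbf i}$ and $q\ge\max(p,2)$,

$$\Big(E_\varepsilon\Big\|\sum\varepsilon_{\mathbf i}w_{\mathbf i}\Big\|_p^q\Big)^{1/q}\le q^{k/2}\Big\|\sum w_{\mathbf i}^2\Big\|_{p/2}^{1/2}.\tag{3.12}$$

*The case $k\le r$.* Here $T_k(H_\cdot^{K_h})$ is the convolution of $K_h$ with the normalized $U$-statistic of $\pi f_k$, which does not involve $h$. By Young's inequality, (3.2) and (3.12),
$$E\sup_h\|T_k\|_p\le Cn^{1/2-k}E\Big\|\sum f_k^2(\cdot,\tilde X_{\mathbf i})\Big\|_{p/2}^{1/2}.$$
For $p\ge2$ the last expectation is at most $E(\sum\|f_k\|_p^{3/2})^{2/3}\le Cn^{2k/3}$. For $p<2$ it is at most $Cn^{k/2}$, by Jensen's inequality. Both bounds suffice.

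*The case $k>r$.* Fix $n^{-r}\le h\le1$ and let $\mu_k=n^{-k}\sum_{\mathbf i\in\{1,\dots,n\}^k}\Delta^k_{\tilde X_{\mathbf i}}$. Jensen's inequality gives
$$\sum_{\mathbf i}(\psi_h*\Delta^k_{\tilde X_{\mathbf i}})^2\le n^kh^{-1}(\psi^2)_h*\mu_k.\tag{3.13}$$
We claim that there is a random variable $\Xi$, not depending on $\psi$, with
$$\|(\psi^2)_h*\mu_k\|_{p/2}\le C|\psi|_*^2\,\Xi,\qquad E\Xi\le C.\tag{3.14}$$

For $p<2$ we argue as in [10, Lemma 1]. Hölder's inequality gives $\|w\|_{p/2}\le C\int|w|(1+|t|)^sdt$. Since $1+|t+y|\le(1+|t|)(1+|y|)$, we may take $\Xi=\int(1+|y|)^s\mu_k(dy)$.

For $p\ge2$ put $e=p/2$, $Q=[-1,1]^d$ and $\chi=1_{2Q}$. Let $\phi\ge0$ be supported in $[0,1)^d$, and let $\mu$ be a probability measure. Then
$$\|\phi*\mu\|_e^e\le\|\phi\|_e^e\int\mu(y+Q)^{e-1}\mu(dy)\le\|\phi\|_e^e\,\|\chi*\mu\|_e^e.$$
The first inequality is Hölder's. The second holds because $\chi*\mu\ge\mu(y+Q)$ on $y+Q$. Summing over unit cubes and rescaling gives the first part of (3.14), with $\Xi=\|\chi_h*\mu_k\|_{p/2}$.

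To bound its mean, let $A=E\|\chi_h*\mu_m\|_p$, which is finite. Since $\mu_k$ is a conditional expectation of $\mu_m$, and $\|w\|_{p/2}\le\|w\|_1+\|w\|_p$, we have $E\Xi\le C+A$ for every $k$. Now expand $\mu_m$ by writing each of its $m$ empirical measures as $P+(P_n-P)$. A term with $j\le r$ centered factors contributes at most $CE\|f_j\|_p\le C$ to $A$. By symmetrization, (3.12), (3.13) and $\chi^2=\chi$, a term with $j>r$ centered factors contributes at most $C(n^jh)^{-1/2}(1+A)^{1/2}$. Thus $A\le C+C(1+A)^{1/2}$, so $A\le C$. This proves (3.14).

By (3.12)–(3.14), conditionally on the $\tilde X$'s, the process
$$\lambda\mapsto\Big\|\sum\varepsilon_{\mathbf i}(K_\lambda)_h*\Delta^k_{\tilde X_{\mathbf i}}\Big\|_p,\qquad1\le\lambda\le2,$$
has increments with $q$th moment norm at most $Cq^{k/2}(n^k\Xi/h)^{1/2}|K_\lambda-K_{\lambda'}|_*$. It is continuous, since $K\in L_p$. The entropy bound for such increments [6, Corollary 5.1.5] is the integral of $(1+\log N)^{k/2}$, which is finite by (K$_p$). Together with (3.2), this yields
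$$E\sup_{h\le h'\le2h}\|T_k(H_\cdot^{K_{h'}})\|_p\le C(n^{k-1}h)^{-1/2}.$$
Summing over $h=2^ja_n\le1$ gives $C(n^ra_n)^{-1/2}\to0$. □

### 3.5. Necessity

We first derive (G) in Theorem 1(ii). Only the case (M) needs an argument. Let $G$ be the limit of $u_{n,b_n}$, and let $\psi$ be continuous with compact support. Then $\int\psi u_{n,b_n}$ is a centered, normalized $U$-statistic whose kernel converges uniformly to $\psi\circ g$. By Hoeffding's CLT, $\int\psi G$ is centered normal with variance $\operatorname{Var}\int\psi\overline f(\cdot,X)$. Since $G$ has continuous paths, it is Gaussian, and (G) holds.

The two bandwidth conditions are treated together. Put $\ell_p=\ell$ if $p=\infty$ and $\ell_p=1$ otherwise. Suppose that the CLT holds and that, along a subsequence, $a_n\le c\ell_pn^{-r}$ for some $c\ge1$. We smooth $u_{n,a_n}$ up to the critical scale and obtain a contradiction there.

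*Step 1: reduction to the degenerate terms.* Let $k=r+1$. By (A$_r$),
$$\alpha=E\sum_y\Delta^k_{(X_1,\dots,X_k)}(\{y\})^2>0.$$
Let $\chi=1_{[0,1)^d}$ and $L=\chi-\chi(\cdot-e_1)$, where $e_1$ is the first unit vector. Choose $\Lambda\ge1$ so that $\|L*K_\theta-L\|_2\le\sqrt\alpha/4$ for $\theta\le1/\Lambda$. Set
$$h=\Lambda c\ell_pn^{-r},\qquad\Psi=L_h*K_{a_n}=(L*K_{a_n/h})_h,\qquad H_t=H_t^\Psi.$$
Then $|\Psi|\le\|K\|_1/h$ and $\|\Psi\|_1\le2\|K\|_1$.

Both $u_{n,a_n}$ and $\chi_h*\overline\nu_n$ converge in law. For the latter, use Proposition 2 with kernel $\chi$ if $p=\infty$, and (3.11) otherwise. By the first part of (3.11), $L_h*u_{n,a_n}$ and $\Psi*\overline\nu_n$ tend to 0 in norm, in probability. So (3.1) gives
$$\|R_n(H_\cdot)\|_p\to0\quad\text{in probability}.\tag{3.15}$$

*Step 2: atoms force a large variance.* Let $\overline H_t=\Psi*\Delta^k(t)$ and $v_n(t)=hP^k\overline H_t^2$. Write $\gamma_\psi(u)=\int\psi(w)\psi(w+u)\,dw$. As in Wiener's lemma, dominated convergence gives
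$$h\int P^k(L_h*\Delta^k(t))^2dt=P^k\iint\gamma_L\Big(\frac{y-y'}{h^{1/d}}\Big)\Delta^k(dy)\Delta^k(dy')\to2\alpha.$$
By Minkowski's inequality and the choice of $\Lambda$, it follows that $\int v_n\ge\alpha$ eventually. On the other hand,
$$v_n\le\|K\|_1\,|L|_h*|K|_{a_n}*f_g,$$
and the right side converges in $L_1$. So the $v_n$ are uniformly integrable, with uniformly small tails. Hence there are a cube $Q$ and $\eta>0$ such that
$$D_n=\{t\in Q:v_n(t)\ge\eta\}$$
has measure at least $\eta$ for large $n$.

*Step 3: the case $p=\infty$.* A maximal $h^{1/d}$-separated subset $\{t_a\}$ of $D_n$ has cardinality of order $1/h$. Separation gives $\sum_b|L_h(t_b-\cdot)|\le C/h$, hence $\sum_b|\overline H_{t_b}|\le C/h$. Since $f_g$ is bounded,
$$\sum_bhP^k|\overline H_{t_a}\overline H_{t_b}|\le CP^k|\overline H_{t_a}|\le C.$$
For each $a$, therefore, only boundedly many $b$ satisfy $hP^k(\overline H_{t_a}\overline H_{t_b})>\eta/2$. A greedy selection leaves at least $1/(Ch)\ge n^{1/2}$ points with
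$$hP^k(\overline H_{t_a}-\overline H_{t_b})^2\ge\eta\qquad(a\ne b).$$
The corresponding $H_{t_a}$ form an admissible class. The Gaussian vector of Proposition 1(a) has variances $O(1/\ell)$, and $E(Z_a-Z_b)^2\ge\eta/(\Lambda c\ell)$. By (3.4), its maximum exceeds a positive constant with probability tending to 1. The same then holds for $\max_aR_n(H_{t_a})$, with a smaller constant. This contradicts (3.15).

*Step 4: the case $p<\infty$.* Let $F^t(x)=|\Psi|*f_r(\cdot,x)(t)$, so that $P^{m-r}|H_t|\le F^t$. If $p\ge2$, then $\int_QP^r(F^t)^{3/2}dt\le C$. If $p<2$, Minkowski's inequality gives $\int(P^r(F^t)^2)^{p/2}dt\le C$. So, after removing a set of measure at most $\eta/2$ from $D_n$, the singletons $\{H_t\}$ are admissible with a common constant $B$.

For the remaining $t$, the Gaussian variable of Proposition 1(a) has variance at least $\eta/(\Lambda c)$. Thus, for some $\varepsilon>0$ and all large $n$, we have $\Pr\{R_n(H_t)>\varepsilon\}\ge1/3$ for all these $t$. The measure of $\{t\in Q:R_n(H_t)>\varepsilon\}$ then has expectation at least $\eta/6$. But this measure is bounded, and it tends to 0 in probability by (3.15). This contradiction completes the proofs of Theorems 1 and 3. □

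### 3.6. The critical bandwidth

PROOF OF THEOREM 2. Here $r=m-1$ and $H_t=H_t^{K_h}=K_h(t-g)$, with $h=h_n$. These functions form an admissible class, and $\log(1/h)\sim r\ell$. Write $\rho_n(t)=R_n(H_t)$. By the uniform continuity of $f_g$, the covariance in Proposition 1(a) is
$$\Sigma_{tt'}=\frac{m!}{c\ell}\Big\{f_g(t)\,\gamma_K\Big(\frac{t'-t}{h^{1/d}}\Big)+o(1)\Big\},\tag{3.16}$$
uniformly in $t$ and $t'$. The function $\gamma_K$ is continuous and vanishes at infinity, and $\gamma_K(0)=\|K\|_2^2$.

We claim that for each cube $Q$ and each choice of sign,
$$\sup_Q(\pm\rho_n)\to\sup_Q\tau\quad\text{in probability}.\tag{3.17}$$

For the upper bound take a grid in $Q$ of mesh $\varepsilon h^{1/d}$. Its cardinality $N$ satisfies $\log N\sim r\ell$. By Proposition 1(a), (3.4) and (3.16), the maximum of $\pm\rho_n$ on the grid is at most $\sup_Q\tau+o_P(1)$. Put
$$\omega(\varepsilon)=\sup_{|u|\le\sqrt d\,\varepsilon}\|K(\cdot+u)-K\|_2.$$
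The differences $H_t-H_{t'}$ with $|t-t'|\le\sqrt d\,\varepsilon h^{1/d}$ have $\sigma^2\le C\omega(\varepsilon)^2/h$. By Proposition 1(b), passing to the grid costs at most $C\omega(\varepsilon)+o_P(1)$. Now let $\varepsilon\to0$.

For the lower bound take a subcube $Q'\subset Q$ and a grid in it of mesh $\Lambda h^{1/d}$. Again $\log N\sim r\ell$. By (3.16), distinct grid points satisfy
$$E(Z_t-Z_{t'})^2\ge\frac{2\,m!}{c\ell}\Big\{\|K\|_2^2\inf_{Q'}f_g-\|f_g\|_\infty\sup_{|u|\ge\Lambda}|\gamma_K(u)|-o(1)\Big\}.$$
Apply (3.4) and Proposition 1(a). Then let $\Lambda\to\infty$, and shrink $Q'$ to a maximum point of $f_g$ on the closure of $Q$. This proves (3.17).

Finally, $f_g$ vanishes at infinity, being integrable and uniformly continuous. Fix $\varepsilon>0$. By Proposition 1(b), there is a cube $Q_0$ outside which $\tau\le\varepsilon$ and, with probability tending to 1, $|\rho_n|\le\varepsilon$. By Proposition 2, $Y_n=K_h*\overline\nu_n$ converges in law to $G$. So we can divide $Q_0$ into finitely many cubes on each of which $\tau$ oscillates by at most $\varepsilon$, and so does $Y_n$, with probability at least $1-\varepsilon$ for large $n$. Applying (3.17) with both signs on each cube, we obtain
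$$\limsup_n\Pr\Big\{\Big|\,\|Y_n+\rho_n\|_\infty-\sup_t\big(|Y_n(t)|+\tau(t)\big)\Big|>5\varepsilon\Big\}\le\varepsilon.$$
Since $u_{n,h}=Y_n+\rho_n$, the continuous mapping theorem finishes the proof. □

## References

[1] Belloni, A. and Oliveira, R. I. (2018). A high dimensional central limit theorem for martingales, with applications to context tree models. arXiv:1809.02741.

[2] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[3] Cattaneo, M. D., Feng, Y. and Underwood, W. G. (2022). Uniform inference for kernel density estimators with dyadic data. arXiv:2201.05967.

[4] Chen, X. and Kato, K. (2020). Jackknife multiplier bootstrap: finite sample approximations to the $U$-process supremum with applications. *Probab. Theory Related Fields* **176** 1097–1163.

[5] Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* **41** 2786–2819.

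[6] de la Peña, V. H. and Giné, E. (1999). *Decoupling: From Dependence to Independence*. Springer, New York.

[7] Frees, E. W. (1994). Estimating densities of functions of observations. *J. Amer. Statist. Assoc.* **89** 517–525.

[8] Giné, E. and Guillou, A. (2002). Rates of strong uniform consistency for multivariate kernel density estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **38** 907–921.

[9] Giné, E., Latała, R. and Zinn, J. (2000). Exponential and moment inequalities for $U$-statistics. In *High Dimensional Probability II* 13–38. Birkhäuser, Boston.

[10] Giné, E. and Mason, D. M. (2007). On local $U$-statistic processes and the estimation of densities of functions of several sample variables. *Ann. Statist.* **35** 1105–1145.

[11] Giné, E. and Mason, D. M. (2007). Laws of the iterated logarithm for the local $U$-statistic process. *J. Theoret. Probab.* **20** 457–485.

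[12] Giné, E. and Nickl, R. (2008). Uniform central limit theorems for kernel density estimators. *Probab. Theory Related Fields* **141** 333–387.

[13] Imai, S. and Koike, Y. (2025). Gaussian approximation for high-dimensional $U$-statistics with size-dependent kernels. arXiv:2504.10866.

[14] Radulović, D. and Wegkamp, M. (2000). Weak convergence of smoothed empirical processes: beyond Donsker classes. In *High Dimensional Probability II* 89–105. Birkhäuser, Boston.

[15] Schick, A. and Wefelmeyer, W. (2004). Root $n$ consistent density estimators for sums of independent random variables. *J. Nonparametr. Statist.* **16** 925–935.

[16] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.
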